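# Optimal ordering policies for capacitated inventory systems with fixed ordering costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the periodic review inventory model with i.i.d. demand, convex holding and backlog costs, a fixed ordering cost and a limit on the order size. The natural candidate for optimality is a modified $(s,S)$ policy, which orders below $s$ and then moves as close to $S$ as capacity allows. It has long been known that this policy can fail.

We determine the demand laws for which it never does. A modified $(s,S)$ policy is optimal for all costs, capacities and discount factors if and only if the demand distribution function is concave on $[0,\infty)$. The same holds when several loads may be ordered, each at a fixed cost, and concavity also gives average optimality. We then show that the weaker conjecture of a single reorder point is false in the stationary infinite-horizon model, even with linear costs and demand uniform on two consecutive integers.

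**Keywords:** inventory control, order capacity, fixed costs, modified $(s,S)$ policy, continuous order property

## 1. Introduction

When each order carries a fixed cost and may be of any size, an $(s,S)$ policy is optimal (Scarf, 1960; Iglehart, 1963). When orders are limited in size but carry no fixed cost, it is optimal to move as close as possible to a base-stock level (Federgruen and Zipkin, 1986). The form of the optimal policy when both features are present is a long-standing problem of inventory theory.

The obvious guess is the modified $(s,S)$ policy. Wijngaard (1972) and Chen and Lambrecht (1996) showed that it need not be optimal. Wijngaard also studied special cases in which it is, and we claim no novelty for exponential demand. For general demand, Chen and Lambrecht (1996), Gallego and Scheller-Wolf (2000) and Chen (2004) describe the optimal action only on parts of the state space. Gallego and Toktay (2004) obtain a threshold rule when every order must use the full capacity. Knowledge is also partial in the model of Lippman (1969), where each truckload carries a fixed cost; see Alp, Huh and Tan (2014).

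Gallego and Scheller-Wolf (2000) left open whether there is at least a single reorder point, below which one orders and above which one does not. Rossi, Chen and Tarim (2024) call this the continuous order property. They found numerically a finite-horizon counterexample whose demand law changes from period to period, and reported that violations are extremely rare. To our knowledge, the stationary infinite-horizon case has remained open.

In this paper we settle two questions for the stationary model. Theorem 8.2 characterises the demand laws for which a modified $(s,S)$ policy is always optimal, in both the capacitated model and Lippman's model. Theorem 9.2 disproves the continuous order property for i.i.d. log-concave demand, under both the discounted and the average criterion.

The method comes from the treatment of periodic dividends with fixed transaction costs by Avanzi, Lau and Wong (2020, Sections 8 and 9). They observe that, once the controller is indifferent at the trigger level, the fixed cost drops out of the value function, which then depends on the trigger alone. The target level follows from a first-order condition. The fixed cost reappears as an area determined by the marginal value, as in Harrison, Sellke and Taylor (1983), and optimality reduces to a single crossing property. Their proof of that property uses explicit scale function formulas, which we do not have under a capacity constraint. We use a fixed point equation for the marginal value instead.

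Sections 2 and 3 introduce the model and the candidate policies, and Section 4 states a verification lemma. Section 5 studies the marginal value. Section 6 selects the candidate in two steps, and Section 7 proves that it is optimal. Section 8 proves the converse and states the main theorem. Section 9 treats standard demand laws and the counterexample, and Section 10 lists what remains open. Longer proofs are in the appendices.

## 2. The model

Stock is measured in $\mathbb X$, which is either $\mathbb R$ or $\mathbb Z$. Intervals are taken in $\mathbb X$. On $\mathbb R$, $h'$ denotes the density of an absolutely continuous function $h$, and the right derivative if $h$ is convex. On $\mathbb Z$ we put $h'(x)=h(x+1)-h(x)$ and $\int_a^bh=\sum_{a\le x<b}h(x)$, and "a.e." means everywhere. We write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

The demands $D,D_1,D_2,\dots$ are i.i.d. with values in $[0,\infty)$, distribution function $F$ and $0<\mathbb ED<\infty$. Put
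$$\Sigma_t=D_1+\dots+D_t,\qquad Ph(y)=\mathbb E\,h(y-D).$$

Goods are ordered in loads of size at most $C\in\mathbb X$, where $C>0$. Each load costs $K>0$, whether full or not, and at most $m\in\{1,2,\dots,\infty\}$ loads are available per period. An order of size $q$ thus costs $\kappa(q)=K\lceil q/C\rceil$. The capacitated model is $m=1$, and Lippman's model is $m=\infty$.

In period $t$ a policy observes the history and raises the stock from $X_t$ to a level $Y_t$ with $X_t\le Y_t\le X_t+mC$. It pays $\kappa(Y_t-X_t)+L(Y_t)$. Unmet demand is backlogged, so $X_{t+1}=Y_t-D_{t+1}$.

The function $L\ge0$ is convex and tends to infinity at $\pm\infty$. For some $r\ge1$ we assume $L(y)=O(|y|^r)$ and $\mathbb ED^r<\infty$. Convexity then gives $L'(y)=O(|y|^{r-1})$. We place the origin at the smallest minimiser of $L$, so that $L'(y)<0$ exactly when $y<0$.

For $\alpha\in(0,1)$, the cost of a policy $\pi$ and the optimal cost are
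$$J_\alpha(x;\pi)=\mathbb E_x\sum_{t\ge0}\alpha^t\big[\kappa(Y_t-X_t)+L(Y_t)\big],\qquad v_\alpha(x)=\inf_\pi J_\alpha(x;\pi).$$
A policy is *optimal* if it attains $v_\alpha(x)$ for every $x$. Its *average cost* is the upper limit, as $T\to\infty$, of the expected undiscounted cost of the first $T$ periods divided by $T$. It is *average optimal* if it minimises this quantity for every $x$. We identify a stationary policy with the map $\pi$ for which $Y_t=\pi(X_t)$.

The condition at the centre of the paper is
$$F\text{ is concave on }[0,\infty).\tag{M}$$
Equivalently, apart from an arbitrary atom at zero, $D$ has a non-increasing density or mass function $f$ on $(0,\infty)$. We assume (M) only where stated.

**Remark 2.1.** A fixed lead time and a unit price $c$ can be absorbed into $L$ in the usual way. The price adds $(1-\alpha)cy$ to $L(y)$, and our assumptions then refer to the sum, up to a constant.

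## 3. Candidate policy

**Definition 3.1 (Modified $(s,S)$ policy).** Let $s\in\mathbb R\cup\{-\infty\}$ and $S\in\mathbb X$, with $s\le S$. Put
$$n_s(x)=\#\{i\in\mathbb Z:\ 0\le i<m,\ x+iC<s\}.$$
The modified $(s,S)$ policy is
$$\pi_{s,S}(x)=\begin{cases}\min\{x+n_s(x)C,\ S\},&x<s,\\ x,&x\ge s.\end{cases}$$

Loads are added, as long as they are available, until the stock is at least $s$. The last load is cut short if it would overshoot $S$. The order costs exactly $Kn_s(x)$. For $m=1$ the policy orders $\min(C,S-x)$ when $x<s$. For $s=-\infty$ it never orders.

## 4. Verification lemma

**Lemma 4.1.** Let $V$ be measurable, bounded below and $O(|x|^r)$, and put $G=L+\alpha PV$. Suppose that
$$V(x)\le\kappa(y-x)+G(y)\qquad\text{whenever }x\le y\le x+mC.\tag{4.1}$$
Then $V\le v_\alpha$. Moreover, every stationary policy $\pi$ satisfies
$$J_\alpha(x;\pi)\le V(x)+\mathbb E_x\sum_{t\ge0}\alpha^t\Delta_\pi(X_t),\tag{4.2}$$
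where $\Delta_\pi(x)=\kappa(\pi(x)-x)+G(\pi(x))-V(x)$. In particular, if $\Delta_\pi=0$, then $\pi$ is optimal and $V=v_\alpha$.

*Proof.* See Appendix A. ∎

## 5. Marginal value of stock for a given reorder point

We begin with the motivation, on $\mathbb R$. Suppose that $\pi_{s,S}$ is optimal, that $G$ decreases up to $S$ and increases afterwards, and let $\chi=(G')^-$. Indifference at $s$ means that $V$ has no jumps. Differentiation then gives $V'(x)=-\chi(x+n_s(x)C)$ for $x<S$. Inserting this in $G'=L'+\alpha PV'$ suggests an equation for $\chi$ in which neither $K$ nor $S$ appears. We now study that equation in its own right.

For $s\in\mathbb R$, let $w_s(x)=1_{\{x<s\}}$ if $\mathbb X=\mathbb R$, and $w_s(x)=\min\{1,(s-x)^+\}$ if $\mathbb X=\mathbb Z$. Define
$$N_sh(x)=h(x)-\sum_{0\le i<m}w_s(x+iC)\big[h(x+iC)-h(x+iC+C)\big].\tag{5.1}$$
Only finitely many terms are non-zero. If $s\in\mathbb X$, the sum telescopes and $N_sh(x)=h(x+n_s(x)C)$. Otherwise $N_s$ is a convex combination of $N_{\lfloor s\rfloor}$ and $N_{\lceil s\rceil}$. Thus $N_s$ is a positive linear operator, and $N_sh\le h$ whenever $h(\cdot+C)\le h$.

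The equation for the marginal value is
$$\chi=\big(-L'+\alpha PN_s\chi\big)^+.\tag{5.2}$$
To bound its solution we use $\beta=\sum_{t\ge0}\alpha^tP^t(L')^-$. This function is finite, non-increasing and $O(|y|^{r-1})$. It tends to $0$ at $+\infty$ and satisfies $\beta=(L')^-+\alpha P\beta$.

**Lemma 5.1.** Equation (5.2) has solutions $\chi_s$, $s\in\mathbb R$, with the following properties.

1. $0\le\chi_s\le\beta$.
2. $\chi_s(y+C)\le\chi_s(y)$ for all $y$. Consequently $N_s\chi_s\le\chi_s$.
3. If $s_j\to s$, then $\chi_{s_j}\to\chi_s$ a.e.
4. If $s\in\mathbb X$, then $\chi_s\ge-L'(s+C)/(1-\alpha)$ on $(-\infty,s+C)$.

*Proof.* Set $\chi_s^0=0$ and $\chi_s^{k+1}=(-L'+\alpha PN_s\chi_s^k)^+$. Since $N_s\beta\le\beta$, induction shows that the iterates increase and stay below $\beta$. Their limit $\chi_s$ solves (5.2) and has property 1. Each $P^k\beta$ is non-increasing, so a second induction gives
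$$0\le\chi_s-\chi_s^k\le\alpha^kP^k\beta.\tag{5.3}$$
The right side is a tail of the series defining $\beta$. It tends to $0$ and does not depend on $s$.

For property 2, note that $n_s(x+C)$ equals $n_s(x)$ or $n_s(x)-1$. Hence $x+C+n_s(x+C)C$ exceeds $x+n_s(x)C$ by $C$ or by $0$. Therefore $N_s$ preserves the inequality $h(\cdot+C)\le h$. So do $P$, the addition of $-L'$, and taking the positive part. The inequality thus holds for every iterate and for the limit.

For property 3, we have $w_{s_j}\to w_s$ a.e. Suppose that $\chi^k_{s_j}\to\chi^k_s$ a.e. By (5.1), $N_{s_j}\chi^k_{s_j}\to N_s\chi^k_s$ outside a null set. By Fubini's theorem, for a.e. $y$ the point $y-D$ almost surely avoids that set. Dominated convergence then gives $\chi^{k+1}_{s_j}\to\chi^{k+1}_s$ a.e. Induction and (5.3) complete the argument.

For property 4, the map $x\mapsto x+n_s(x)C$ sends $(-\infty,s+C)$ into itself. By (5.2), the infimum $I$ of $\chi_s$ on this half-line satisfies $I\ge-L'(s+C)+\alpha I$. ∎

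**Remark 5.1.** Property 2 is a form of convexity in steps of size $C$. A property of this kind underlies the all-or-nothing result of Gallego and Toktay (2004).

## 6. Construction of a candidate optimal policy

We first choose $s$ by an indifference condition, and then read off $S$ from $\chi_s$.

### 6.1. First step: indifference at the reorder point

The value of one load added at level $x$ is
$$H_s(x)=\int_x^{x+C}\chi_s .$$
On $\mathbb Z$ we extend $H_s$ to real arguments by linear interpolation. The function $H_s$ is continuous, and it is non-increasing by Lemma 5.1(2). Put $\bar p=-\lim_{y\to-\infty}L'(y)\in(0,\infty]$.

**Proposition 6.1.** If $(1-\alpha)K<C\bar p$, there is $s\in\mathbb R$ such that
$$H_s(s)=K.\tag{6.1}$$

*Proof.* By Lemma 5.1(1) and (3), $H_{s_j}\to H_s$ locally uniformly when $s_j\to s$. Hence $s\mapsto H_s(s)$ is continuous. As $s\to\infty$, we have $H_s(s)\le C\beta(\lfloor s\rfloor)\to0$. For $s\in\mathbb X$, Lemma 5.1(4) gives $H_s(s)\ge-CL'(s+C)/(1-\alpha)$, which exceeds $K$ when $s$ is sufficiently negative. The intermediate value theorem applies. ∎

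### 6.2. Second step: the order-up-to level

The next lemma is the single crossing property. It is the only step of the construction that uses (M).

**Lemma 6.2.** Assume (M) and fix $s\in\mathbb R$. There is $S\ge0$ in $\mathbb X$ such that $\chi_s>0$ on $(-\infty,S)$ and $\chi_s=0$ a.e. on $[S,\infty)$.

*Proof.* We drop the index $s$. For $y<0$ we have $\chi(y)\ge-L'(y)>0$. For large $y$ we have $\chi(y)\le(-L'(y)+\beta(y))^+=0$. It therefore suffices to show that $\chi(y_1)=0$ implies $\chi=0$ on $[y_1,\infty)$.

Let $M=\sup_{y\ge y_1}\chi(y)$, which is at most $\beta(y_1)$. Take $y\ge y_1$ and split the expectation according to whether $y-D<y_1$. Using first $N\chi\le\chi$ and then the monotonicity of $f$, we get
$$PN\chi(y)\le\int_{-\infty}^{y_1}N\chi(x)f(y-x)\,dx+M\le\int_{-\infty}^{y_1}N\chi(x)f(y_1-x)\,dx+M\le PN\chi(y_1)+M.$$
Since $\chi(y_1)=0$, we have $-L'(y_1)+\alpha PN\chi(y_1)\le0$. Also $L'(y)\ge L'(y_1)$. Equation (5.2) now gives $\chi(y)\le\alpha M$. Hence $M\le\alpha M$, and $M=0$. ∎

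If $s$ satisfies (6.1), then $s<S$, because $H_s$ vanishes from $S$ onwards. Our candidate is the corresponding policy $\pi_{s,S}$.

## 7. Verification of the optimality of the candidate policy

**Proposition 7.1.** Assume (M). If $(1-\alpha)K<C\bar p$, the policy $\pi_{s,S}$ of Section 6 is optimal. Otherwise it is optimal never to order.

*Proof.* Suppose first that $(1-\alpha)K\ge C\bar p$, and let $V=\sum_t\alpha^tP^tL$. Then $G=V$ and $G'\ge-\bar p/(1-\alpha)\ge-K/C$. So (4.1) holds, with equality at $y=x$, and Lemma 4.1 applies.

In the other case, write $\chi,N,H$ for $\chi_s,N_s,H_s$, and define
$$\eta=\sum_{t\ge0}\alpha^tP^t\big(L'-\alpha PN\chi\big)^+ .$$
By (5.2) and Lemma 6.2, $(L'-\alpha PN\chi)^+$ vanishes on $(-\infty,S)$. Since $D\ge0$, so does $\eta$. Since $(L')^+$ is non-decreasing and vanishes on $(-\infty,0)$,
$$0\le\eta(y)\le L'(y)^+\sum_{t\ge0}\alpha^t\,\mathbb P(\Sigma_t\le y).\tag{7.1}$$
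Equation (5.2) and the definition of $\eta$ also give
$$L'+\alpha P(\eta-N\chi)=\eta-\chi.\tag{7.2}$$

Define $G_0$ by $G_0(S)=0$ and $G_0'=\eta-\chi$. It is $O(|y|^r)$, decreases up to $S$, and is non-decreasing afterwards. Put
$$V_0(x)=\min_{x\le y\le x+mC}\{\kappa(y-x)+G_0(y)\},$$
so that $0\le V_0\le G_0$.

*The minimiser.* With $n$ loads available, the best level is $\min(x+nC,S)$ if $x<S$, and $x$ otherwise. In both cases the value of $G_0$ there is
$$G_0(x)-\int_x^{x+nC}\chi=G_0(x)-\sum_{0\le i<n}H(x+iC).$$
Since $H$ is non-increasing and $H(s)=K$, a best number of loads is $n_s(x)$. Thus $\pi_{s,S}(x)$ attains the minimum, and
$$V_0(x)=G_0(x)-\sum_{0\le i<m}\big(H(x+iC)-K\big)^+.\tag{7.3}$$

*The optimality equation.* The same two properties of $H$ give
$$(H(x)-K)^+=\int_x^\infty w_s(z)\,[\chi(z)-\chi(z+C)]\,dz .$$
Differentiating (7.3) and using (5.1), we find
$$V_0'=(\eta-\chi)+(\chi-N\chi)=\eta-N\chi.\tag{7.4}$$
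By (7.2) and Fubini's theorem, $L+\alpha PV_0$ and $G_0$ have the same increments. Hence $L+\alpha PV_0=G_0+g_\alpha$ for a constant $g_\alpha$.

Put $V=V_0+g_\alpha/(1-\alpha)$. Then $L+\alpha PV=G_0+g_\alpha/(1-\alpha)$. So (4.1) holds, with equality at $y=\pi_{s,S}(x)$, and Lemma 4.1 completes the proof. ∎

**Proposition 7.2.** Assume (M), $\mathbb ED<mC$ and $\mathbb ED^{r+1}<\infty$. Then a modified $(s,S)$ policy with finite $s$ is average optimal.

*Proof.* See Appendix B. ∎

## 8. Necessity of the concavity condition

Define the discounted renewal function
$$U(y)=\sum_{t\ge0}\alpha^t\,\mathbb P(\Sigma_t\le y).$$
It satisfies $U=1_{[0,\infty)}+\alpha PU$ and increases to $1/(1-\alpha)$. We call $U$ *log-concave* if $U(y)/U(y+d)$ is non-decreasing in $y\ge0$ for every $d>0$ in $\mathbb X$. Shape conditions on the renewal function were used by Sahin (1982) to study the cost of uncapacitated $(s,S)$ policies.

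**Proposition 8.1.** Fix $\alpha$ and $m$, and suppose that $U$ is not log-concave. Then there are $\theta\in(0,1)$ and $K>0$ such that, for $L(y)=(1-\theta)y^++\theta y^-$ and all sufficiently large $C$, no modified $(s,S)$ policy is optimal.

*Proof.* Choose $d$ for which $U(y)/U(y+d)$ fails to be non-decreasing. For $\theta\in[0,1]$ put
$$\Gamma_\theta=A-\theta B,\qquad A(y)=\int_{-\infty}^yU(z)\,dz,\qquad B(y)=\int_{-\infty}^yU(z+d)\,dz .$$

*Step 1: a hump to the left of the minimum.* The curve $(B(y),A(y))$, $y\ge0$, has right slope $U(y)/U(y+d)$, so it is not convex. It therefore cannot have a supporting line at every point. Hence some $y_2\ge0$ minimises none of the functions $\Gamma_\theta$.

Consider the set of $\theta\in[0,1]$ for which $\Gamma_\theta$ has a global minimiser in $[0,y_2]$. This set is closed and contains $0$. It does not contain $1$, because $\Gamma_1$ is non-increasing and $y_2$ would then be a minimiser too. Let $\theta_0<1$ be its largest element, and let $y_1\in[0,y_2)$ minimise $\Gamma_{\theta_0}$.

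Fix $\theta\in(\theta_0,1)$ close to $\theta_0$. Then $\Gamma=\Gamma_\theta$ vanishes on $(-\infty,-d]$, decreases strictly on $[-d,0]$ and tends to infinity at $+\infty$. It has a minimiser $S>y_2$, and
$$\Gamma(y_1)<\Gamma(y_2),\qquad\Gamma(S)<\min_{y\le y_2}\Gamma(y),\qquad\Gamma(0)<\Gamma(-d)=0.\tag{8.1}$$
Set $K=-\Gamma(S)>0$.

*Step 2: the problem without a capacity limit.* Let $V=\Gamma+\theta d/(1-\alpha)$ and $G=L+\alpha PV$. Then $G(-d)=V(-d)$. The renewal equation for $U$ gives $G'=V'$ on $[-d,\infty)$ and $G'=-\theta$ on $(-\infty,-d)$. Hence $G\ge V$, with equality on $[-d,\infty)$. Both functions are Lipschitz with constant $1/(1-\alpha)$.

We claim that $V(x)\le K+V(x+q)$ for all $x$ and all $q\ge0$. The argument is of the kind used by Zheng (1991). For $x\le0$ the claim follows from $\Gamma(x)\le0$ and $\Gamma\ge-K$. For $x>0$,
$$V(x)-V(x+q)\le\alpha\,\mathbb E[V(x-D)-V(x+q-D)].$$
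The finite number $M=\sup_x[V(x)-V(x+q)]$ thus satisfies $M\le\max(K,\alpha M)$, which proves the claim. It follows that (4.1) holds for every $C$.

*Step 3: large capacity.* Suppose that some $\pi'=\pi_{s',S'}$ is optimal for capacity $C$, and put $G_C=L+\alpha Pv_\alpha$. Then $\pi'(x)$ minimises $\kappa(y-x)+G_C(y)$ over feasible $y$, for every $x$. By Lemma 4.1, $G_C\ge G$.

Apply (4.2) to the policy $\pi$ that orders up to $\min(x+C,S)$ when $x<-d$ and does not order otherwise. It has $\Delta_\pi(x)\le(S-C-x)^+/(1-\alpha)$ and $X_t\ge X_0-\Sigma_t$. Hence, on $[-d,\infty)$,
$$0\le G_C-G\le\varepsilon_C:=\frac1{1-\alpha}\sum_{t\ge1}\alpha^t\,\mathbb E(S+d+\Sigma_t-C)^+ .$$
Note that $\varepsilon_C\to0$ as $C\to\infty$. Let $C>S$ be so large that $\varepsilon_C$ is smaller than all three gaps in (8.1), and $L(S-C)>K+G(S)+\varepsilon_C$.

From $x=S-C$, ordering up to $S$ costs at most $K+G(S)+\varepsilon_C$. Not ordering costs more, and so does ordering up to any level $y\le y_2$. Therefore $s'>S-C$ and $S'>y_2$.

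From $x=y_2-C$, the policy $\pi'$ must then do one of two things.

- It orders one full load. This costs at least $K+G(y_2)$, which exceeds $K+G_C(y_1)$.
- It orders at least two loads. This costs at least $2K+G(S)=K+G(-d)$, which exceeds $K+G_C(0)$.

Both $y_1$ and $0$ can be reached from $x$ with one load, so each case contradicts optimality. ∎

We can now state the main result.

**Theorem 8.2.** Fix $\mathbb X$, $m$ and the demand law. The following are equivalent.

1. $F$ is concave on $[0,\infty)$.
2. For all $\alpha$, $K$, $C$ and $L$ as in Section 2, a modified $(s,S)$ policy is optimal.
3. The same holds for all $\alpha$, $K$, $C$ and all costs $L(y)=hy^++py^-$ with $h,p>0$.

When these hold, a modified $(s,S)$ policy is also average optimal, provided that $\mathbb ED<mC$ and $\mathbb ED^{r+1}<\infty$.

*Proof.* Proposition 7.1 shows that 1 implies 2, and 2 contains 3. Assume 3. By Proposition 8.1, $U$ is log-concave for every $\alpha$, so
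$$U(y)\,U(y+2d)\le U(y+d)^2,\qquad y\ge0,\ d>0.$$
On $[0,\infty)$ we have $U=1+\alpha F+O(\alpha^2)$ as $\alpha\downarrow0$. Hence $F(y)+F(y+2d)\le2F(y+d)$. A monotone function with this property is concave, so 1 holds. The last assertion is Proposition 7.2. ∎

## 9. Illustrations

### 9.1. Standard demand laws

Condition (M) holds for geometric, exponential, half-normal and Lomax demand, for uniform demand on $[0,b]$, and for mixtures of such laws on the same space. In several families the criterion is exact at each single discount factor.

**Corollary 9.1.** Fix any $\alpha\in(0,1)$ and $m$.

1. For Poisson demand with mean $\lambda$ on $\mathbb Z$, a modified $(s,S)$ policy is optimal for all $K$, $C$ and $L$ if and only if $\lambda\le2$.
2. For gamma or Weibull demand on $\mathbb R$, the same is true if and only if the shape parameter is at most $1$.

*Proof.* In the stated ranges (M) holds. Outside them we apply Proposition 8.1.

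On $\mathbb Z$, the renewal equation gives
$$U(1)^2-U(0)U(2)=\alpha\,U(0)^3\,[\mathbb P(D=1)-\mathbb P(D=2)].$$
For Poisson demand this is negative when $\lambda>2$.

For a shape parameter above $1$, we have $F(y)=o(y)$, and so $U(y)=1+o(y)$ as $y\downarrow0$. Log-concavity would give $U(y)\le U(y/n)^n\to1$, which is false for $y>0$. ∎

### 9.2. A stationary model without a reorder point

Take $\mathbb X=\mathbb Z$, $m=1$ and
$$\mathbb P(D=80)=\mathbb P(D=81)=\tfrac12,\qquad C=161,\qquad K=100533.$$
At the end of each period, charge $2$ per unit held and $36$ per unit backlogged. The origin of Section 2 then corresponds to a physical stock of $81$, and
$$L(y)=2y+1\quad(y\ge0),\qquad L(y)=-36y-18\quad(y\le-1).$$

**Theorem 9.2.** In this model, for all $\alpha$ sufficiently close to $1$, the unique optimal stationary policy is
$$\pi^*(x)=\begin{cases}\min(x+161,\ 20),&x\le-91,\\ \min(x+161,\ 100),&-90\le x\le-11,\\ x,&x=-10,\\ x+161,&x=-9,\\ x,&x\ge-8.\end{cases}$$
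It is also average optimal, with average cost $50388$. Every average optimal stationary policy orders nothing at $-10$ and a full load at $-9$. The continuous order property therefore fails under both criteria.

*Proof.* See Appendix C. ∎

**Remark 9.1.** A full load covers two periods of demand on average, so a small shortfall tends to persist. It can be cleared by a partial load, at the price of wasted capacity. At $-10$, waiting keeps open the option of a partial load up to $20$ if the next demand is high. At $-9$ that option would not be used, and ordering at once is slightly cheaper than waiting.

## 10. Concluding remarks

Imposing indifference at the reorder point removes both the fixed cost and the target level from the equation for the marginal value. For a concave demand distribution, this is enough to prove that a modified $(s,S)$ policy is optimal. For every other distribution that policy fails for some data, and in general even the existence of a reorder point fails.

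Three questions are not answered here.

1. For one fixed $\alpha$, concavity of $F$ is sufficient and log-concavity of $U$ is necessary. What is the exact condition beyond the families of Corollary 9.1?
2. Proposition 8.1 charges costs on the stock just after ordering. Does the class of good demand laws grow if only end-of-period costs are allowed?
3. Does Proposition 7.1 have a finite-horizon analogue?

## Appendix A. Proof of Lemma 4.1

Taking $y=x$ in (4.1) gives $V\le L+\alpha PV$. The growth bound gives $\alpha^nP^nV\to0$, so iteration yields $V\le\sum_t\alpha^tP^tL$.

Consider a policy with finite cost from $x$. Iterating (4.1) along it gives
$$V(x)\le\mathbb E_x\sum_{t<n}\alpha^t[\kappa(Y_t-X_t)+L(Y_t)]+\alpha^n\mathbb E_xV(X_n).$$
The point $X_n-(\Sigma_{n+t}-\Sigma_n)$ lies between $x-\Sigma_{n+t}$ and $Y_{n-1}$. Since $L$ is convex and non-negative, the bound on $V$ gives
$$\alpha^n\mathbb E_xV(X_n)\le\frac{\alpha^n}{1-\alpha}\mathbb E_xL(Y_{n-1})+\sum_{t\ge n}\alpha^t\,\mathbb EL(x-\Sigma_t).$$
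The first term tends to $0$ because the policy has finite cost. The second does because $\mathbb ED^r<\infty$. Hence $V\le v_\alpha$.

For a stationary policy $\pi$, the expected discounted cost of the first $n$ periods equals
$$V(x)+\mathbb E_x\sum_{t<n}\alpha^t\Delta_\pi(X_t)-\alpha^n\mathbb E_xV(X_n)$$
whenever the right side of (4.2) is finite. Since $V$ is bounded below, letting $n\to\infty$ gives (4.2). ∎

## Appendix B. Proof of Proposition 7.2

We use the vanishing discount method of Schäl (1993). For $\alpha$ close to $1$, Proposition 7.1 gives an optimal policy with finite parameters $s_\alpha\le S_\alpha$, where $S_\alpha\ge0$. On $\mathbb Z$ we round $s_\alpha$ up, which leaves the policy unchanged.

Let $u_\alpha\ge0$ be the function $V_0$ in that proof, and put $G_\alpha=L+\alpha Pv_\alpha$. Then $g_\alpha=(1-\alpha)\min v_\alpha=(1-\alpha)G_\alpha(S_\alpha)$, and
$$g_\alpha+u_\alpha(x)=Kn_{s_\alpha}(x)+L(y)+\alpha Pu_\alpha(y),\qquad y=\pi_{s_\alpha,S_\alpha}(x).\tag{B.1}$$
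By (7.4), $u_\alpha$ is non-increasing on $(-\infty,S_\alpha]$. By (7.4) and (7.1),
$$u_\alpha'(y)\le L'(y)^+\sum_{t\ge0}\mathbb P(\Sigma_t\le y).\tag{B.2}$$
This bound is locally bounded in $y$ and independent of $\alpha$.

*Step 1: the cost of reaching a level.* Choose a finite $m_0\le m$ with $m_0C>\mathbb ED$. By dominated convergence, there are $z_0\ge\max(1,m_0C)$ and $\varepsilon>0$ such that
$$\mathbb E(z+D-m_0C)^{r+1}\le z^{r+1}-\varepsilon z^r,\qquad z\ge z_0 .$$
Starting from $x\le b$, order $m_0C$ in each period until the first time $\tau$ at which $b-X_\tau\le m_0C$. Then order up to $b$ and continue optimally. Applied to $z_0+b-X_t$, the last inequality gives
$$\mathbb E_x\sum_{t<\tau}(z_0+b-X_t)^r\le(z_0+b-x)^{r+1}/\varepsilon .$$
Consequently
$$v_\alpha(x)\le G_\alpha(b)+c_b(1+b-x)^{r+1},\qquad x\le b,\tag{B.3}$$
where $c_b$ is locally bounded in $b$ and independent of $\alpha$.

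*Step 2: bounds.* Taking $b=0$ and $x=-D$ in (B.3) gives
$$g_\alpha\le(1-\alpha)G_\alpha(0)\le\bar g:=L(0)+c_0\,\mathbb E(1+D)^{r+1}.$$
Equation (B.1) at $x=S_\alpha$ gives $L(S_\alpha)\le\bar g$, so $S_\alpha$ is bounded.

Fix $x_0<0$ with $L(x_0)>\bar g$. If $s_\alpha\le x_0$, monotonicity gives $v_\alpha(x_0)\ge L(x_0)+\alpha v_\alpha(x_0)$. By (B.3), this implies $L(x_0)\le\bar g+O(1-\alpha)$, which is false for $\alpha$ close to $1$. So $s_\alpha$ is bounded too.

Finally, (B.3) with $b=S_\alpha$, together with (B.2), shows that $u_\alpha(x)$ is bounded in $\alpha$ for each $x$.

*Step 3: the limit.* Choose $\alpha_j\uparrow1$ along which $(s_j,S_j,g_j)\to(s,S,g)$, writing $j$ for the index $\alpha_j$. Define
$$u(x)=\inf\Big\{\liminf_ju_j(x_j):\ x_j\to x\Big\}.$$
This function is finite, non-negative and lower semicontinuous.

Given $x_j\to x$, put $x_j'=\max(x_j,\ x+s_j-s)$. By (B.2), $u_j(x_j')\le u_j(x_j)+o(1)$. The points $x_j'-s_j+s$ tend to $x$ from above and $n_s$ is right-continuous, so $n_{s_j}(x_j')=n_s(x)$ for large $j$. Hence $\pi_{s_j,S_j}(x_j')\to y:=\pi_{s,S}(x)$. Apply Fatou's lemma to (B.1) at $x_j'$, and take the infimum over sequences $x_j$. This gives
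$$g+u(x)\ge Kn_s(x)+L(y)+Pu(y).$$
Iterating and using $u\ge0$ shows that $\pi_{s,S}$ has average cost at most $g$.

Conversely, the Abelian inequality for non-negative sequences shows that the average cost of any policy $\pi$ is at least $\limsup_j(1-\alpha_j)J_{\alpha_j}(x;\pi)$. This is at least $g$. ∎

## Appendix C. Proof of Theorem 9.2

*Step 1: the relative cost of $\pi^*$.* Put $g=50388$. Define a non-increasing sequence $a(n)$, $-60\le n\le70$, by
$$a(n)=50186\quad(n\le-10),\qquad a(n)=8\sum_{k=1}^{20-n}k^2\quad(0\le n\le20),\qquad a(n)=0\quad(n\ge20),$$
and by the table below for the remaining $n$. With $G=L-g+PV$, define
$$V(x)=\begin{cases}K+G(x+161),&x\le-142,\\ a(x+81),&-141\le x\le-11,\\ G(x)-1_{\{x=-9\}},&x\ge-10.\end{cases}$$
The last line is an upward recursion, and the first is a downward recursion. For $-60\le y\le69$,
$$G(y)=L(y)-g+\tfrac12[a(y)+a(y+1)].\tag{C.1}$$
This gives the last column of the table.

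| $n$ | $a(n)$ | $V(n)$ |
|---:|---:|---:|
| −10 | 50186 | −23 |
| −9 | 49860 | −833 |
| −8 | 48640 | −2467 |
| −7 | 46662 | −4793 |
| −6 | 44060 | −7675 |
| −5 | 40970 | −10977 |
| −4 | 37528 | −14563 |
| −3 | 33870 | −18297 |
| −2 | 30132 | −22043 |
| −1 | 26450 | −25665 |
| 0 | 22960 | −29027 |

By (C.1), $G$ is strictly decreasing on $[-60,20]$ and strictly increasing on $[20,69]$. Also $G(-11)=176$ and $K+G(20)=50186$.

For $n\ge-10$ we have
$$K+G(80+n)=50306+2n+\tfrac12[V(n)+V(n-1)].$$
This equals $50274.5$ for $n=-10$, and the table shows that it equals $a(n)$ for $-9\le n\le0$. For $1\le n\le69$, (C.1) turns it into
$$4n-82+a(n)+\tfrac14[a(n-1)-2a(n)+a(n+1)].$$
The second difference is $8(41-2n)$ for $n\le20$, and $0$ afterwards. Therefore
$$K+G(80+n)=\begin{cases}a(n),&-9\le n\le20,\\ 4n-82,&21\le n\le69.\end{cases}\tag{C.2}$$
One more step of the recursion gives
$$K+G(150)=192.25,\qquad K+G(151)=-17.75,\tag{C.3}$$
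$$K+G(x+161)=G(x)+L(x+161)-L(x)=G(x)+38x+341,\qquad-9\le x\le-1.\tag{C.4}$$
The values in (C.4) start at $-833$ and decrease in $x$. Together these identities show that
$$V(x)=\kappa(\pi^*(x)-x)+G(\pi^*(x))\qquad\text{for all }x.\tag{C.5}$$

*Step 2: finitely many strict inequalities.* The following statements hold.

- (a) $G$ is strictly decreasing on $[-60,20]$.
- (b) $G(y)>G(20)$ for $21\le y\le70$, and $G(20)>G(71)>G(72)>\dots>G(100)$.
- (c) For $-60\le x\le-1$, the unique feasible minimiser of $\kappa(y-x)+G(y)$ is $\pi^*(x)$.
- (d) $V(x)<K+V(y)$ for $-81\le x<y\le-9$.

Statements (a) and (b) are contained in Step 1. Statement (d) holds because $-833\le V\le22960$ on that range. For (c), note that on $[-60,150]$ the function $K+G$ is non-negative and vanishes only at $100$. There are three cases.

- If $x\le-11$, the best order costs $0$, while waiting costs at least $176$.
- If $x=-10$, the best order costs $-17.75$ by (C.3), while waiting costs $-23$.
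- If $-9\le x\le-1$, the best order is a full load. By (C.4), it beats waiting exactly when $38x+341<0$, that is, when $x=-9$.

*Step 3: discounting.* Under $\pi^*$, the chain started at $x$ stays in the finite set $[\min(x,-91),\max(x,72)]$ and enters $[-10,20]$. From $x\in[-9,20]$, two demands of $81$ lead to $x-1$. From $-10$, two demands of $80$ lead to $-9$. So every state leads to both $-10$ and $-9$, and there is a unique invariant law $\mu^*$.

Let $V_\alpha=J_\alpha(\cdot;\pi^*)$ and $G_\alpha=L+\alpha PV_\alpha$. By (C.5),
$$V_\alpha(x)=\frac g{1-\alpha}+V(x)-(1-\alpha)\sum_{t\ge0}\alpha^t\,\mathbb E_xV(X_{t+1}).$$
Put $c_\alpha=g/(1-\alpha)-\int V\,d\mu^*$. Then $V_\alpha-c_\alpha\to V$ and $G_\alpha-c_\alpha\to G$ pointwise as $\alpha\uparrow1$. Hence (a)–(d) hold for $(V_\alpha,G_\alpha)$ when $\alpha$ is close to $1$. We also require $(1-\alpha)K<1$.

*Step 4: the remaining states.* For $y\le-61$, the definition of $\pi^*$ gives
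$$G_\alpha(y)-G_\alpha(y+1)=36+\tfrac\alpha2\big[G_\alpha(y+80)-G_\alpha(\min(y+82,20))\big].$$
By (a) and downward induction, $G_\alpha$ is strictly decreasing on $(-\infty,20]$. With (b), this shows that $\pi^*(x)$ is the unique best positive order for every $x\le-61$.

Waiting at such an $x$ is strictly worse. We argue by downward induction, assuming that $G_\alpha\ge V_\alpha$ above $x$. On $[-60,\infty)$ this holds by (c) and the definition of $\pi^*$. Since $\pi^*$ orders a full load at $x-D$,
$$G_\alpha(x)=L(x)+\alpha K+\alpha PG_\alpha(x+161)\ge L(x)-L(x+161)+\alpha K+G_\alpha(x+161).$$
As $L(x)-L(x+161)\ge1$, the right side exceeds $K+G_\alpha(x+161)$, which is at least $V_\alpha(x)$.

For $x\ge0$ we use upward induction. Let $x<y\le x+161$. Then $V_\alpha(x-D)\le K+V_\alpha(y-D)$. If $y-D\le-9$, this is (d). Otherwise $V_\alpha(y-D)=G_\alpha(y-D)$, and it follows from the minimising property already proved at $x-D$. Hence
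$$G_\alpha(x)-G_\alpha(y)\le L(x)-L(y)+\alpha K<K,$$
so waiting is strictly best.

Thus $\pi^*(x)$ is the unique minimiser at every state. Since $0\le V_\alpha=O(|x|)$, Lemma 4.1 shows that $V_\alpha=v_\alpha$. So $\pi^*$ is the unique optimal stationary policy.

*Step 5: average cost.* By (C.5), $\pi^*$ has average cost $g$. Since $(1-\alpha)v_\alpha\to g$, the Abelian inequality shows that no policy does better.

Step 4 also applies to $(V,G)$, with $\alpha=1$ and $L-g$ in place of $L$. So for any stationary policy $\pi$, the quantity $\Delta_\pi(x)=\kappa(\pi(x)-x)+G(\pi(x))-V(x)$ is non-negative, and it vanishes only if $\pi(x)=\pi^*(x)$.

Suppose that $\pi$ has average cost $g$. Its one-period cost grows linearly in $|x|$, so the Cesàro averages of the laws of $X_t$ are tight. Any limit point $\mu$ is invariant. By Fatou's lemma, it has mean cost at most $g$ and a finite first moment.

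The recursions in Step 1 give $V'(x)=O(|x|)$, and the chain has bounded steps. Hence $V(X_1)-V(X_0)$ is integrable under $\mu$. Its mean is zero, by truncating $V$ and using invariance and dominated convergence. It follows that $\int\Delta_\pi\,d\mu\le0$.

Therefore $\pi=\pi^*$ on the support of $\mu$. This support is closed under the transitions of $\pi^*$, so by Step 3 it contains both $-10$ and $-9$. ∎
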